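# Model independent radiative corrections to all orders for the polarization ratio in elastic electron-nucleon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model independent radiative correction (RC) to the ratio of recoil proton polarizations in elastic $ep$ scattering is found to all orders in $\alpha$, for an arbitrary acceptance in the final proton and electron momenta. It is expressed through measured quantities. The result follows from a linear relation among the three components of the transferred polarization, which holds at every point of phase space and gives $G_E/G_M$ with no leptonic RC left to calculate. The only remainder is due to the lepton mass. It is bounded by positivity and vanishes identically for a suitable orientation of the beam spin. A sharp first order bound is derived for cuts that involve the radiated photon. Estimates are given for Jefferson Lab kinematics.

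## I. Introduction

The ratio $R=G_E/G_M$ of the proton form factors is extracted from the ratio $P_T/P_L$ of the polarizations that a polarized beam transfers to the recoil proton [1,2]. The radiative effects in this measurement fall into two classes.

- The model independent RC consists of all graphs in which the proton is attached to a single photon line. It contains leptonic loops, vacuum polarization, and the emission of any number of photons and pairs on the lepton side.
- The model dependent RC consists of multiphoton exchange and radiation by the proton.

This paper treats the first class.

Afanasev, Akushevich and Merenkov [3] calculated it to first order in $\alpha$, neglecting powers of the lepton mass. Their formulae allow any spectrometer acceptance and leave a threefold integral for numerical evaluation. For Jefferson Lab settings they found that $P_T/P_L$ changes by $-0.6\%$ to $-1.5\%$. With a cut on inelasticity alone, the angular integrals were done analytically in Ref. [4].

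Higher orders have been included with logarithmic accuracy by the structure function method [5,6]. The soft photon and small cut limits were studied in Refs. [7,8]. Second order calculations exist for an unpolarized proton [9]; see Ref. [10] for a review. We know of no result for the polarization ratio that is complete beyond first order.

We show that no expansion in $\alpha$ is needed when the proton momentum is measured. Consider

$$e(k_1)+N(p)\to e(k_2)+N(p_2)+\mathcal U , \tag{1}$$

where $\mathcal U$ is any unobserved state produced on the lepton side. Up to a lepton mass term, which we isolate exactly, the transferred polarization obeys

$$\boldsymbol\nu\cdot\mathbf P_\perp=-R\,K\,\nu_x\,P_L \tag{2}$$

at every $k_2$ and $p_2$. Here $\mathbf P_\perp=(P_T,P_N)$. The number $K$ and the unit vector $\boldsymbol\nu$ are elementary functions of the observed momenta. From this relation we obtain

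- a formula for $R$ that is free of model independent RC to all orders, for any acceptance in $k_2$ and $p_2$;
- the all order value of the correction calculated in Ref. [3];
- an exact version of Eq. (2) for arbitrary lepton mass.

Several ingredients are known. Fadin and Gerasimov [11] treated unpolarized scattering with a detected proton as deep inelastic scattering on the electron. Liu, Melnitchouk, Qiu and Sato [12] decomposed the radiative leptonic tensor into structure functions. The parity and positivity arguments are those used for hadronic tensors [13,14]. Kinematic reconstructions insensitive to collinear radiation are familiar from HERA [15].

The closest earlier results are of first order. The tensor in Eq. (23) of Ref. [5] has the form that we prove in general. Equation (39) of Ref. [4] exhibits a function common to all polarized parts of the cross section. The new results are relation (2), its validity to all orders, and the bounds on its remainder.

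## II. Kinematics and Born process

Let $m$ and $M$ be the lepton and proton masses. We use hadronic variables,

$$q=p_2-p,\quad Q^2=-q^2,\quad \tau=\frac{Q^2}{4M^2},\quad S=2k_1p,\quad u=(k_1-q)^2-m^2 . \tag{3}$$

The inelasticity $u\ge0$ vanishes for elastic events. A subscript 0 on a kinematical quantity means $u=0$.

In the laboratory, $z$ points along $\mathbf p_2$, $x$ points along the transverse part of $\mathbf k_1$, and $\hat{\mathbf y}=\hat{\mathbf z}\times\hat{\mathbf x}$. The polarization components $T,N,L$ refer to $x,y,z$. A boost along $z$ with velocity $\sqrt{\tau/(1+\tau)}$ leads to the Breit frame, in which $q=(0,0,0,Q)$. Upper indices $0,x,y$ refer to this frame.

To a lepton with laboratory energy $E_k$ and momentum $(\mathbf k_\perp,k_z)$ we assign the two-vector

$$\mathbf K(k)=\frac{\mathbf k_\perp}{\sqrt\tau\,k^0}=\frac{2M\,\mathbf k_\perp}{|\mathbf p_2|E_k-T_p\,k_z}, \tag{4}$$

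where $T_p=2M\tau$ is the proton kinetic energy. We write

$$\mathbf K(k_1)=K\hat{\mathbf x},\qquad K=\frac{2M\beta\sin\theta_p}{|\mathbf p_2|-\beta T_p\cos\theta_p},\qquad \mathbf d=\mathbf K(k_2)-\mathbf K(k_1). \tag{5}$$

Here $\beta$ is the beam velocity and $\theta_p$ is the angle between $\mathbf k_1$ and $\mathbf p_2$. Elastic events have $\mathbf d=0$.

The vectors orthogonal to $q$ form a space with components $(0,x,y)$. A tilde denotes projection on this space. In it we introduce a second orthonormal basis,

$$t=(\cosh\eta,\sinh\eta,0),\qquad X=(\sinh\eta,\cosh\eta,0),\qquad Y=(0,0,1), \tag{6}$$

chosen so that $\tilde k_1=\kappa t$. Since $2k_1q=-(Q^2+u)$, we have $\kappa^2=m^2+(Q^2+u)^2/4Q^2$ and

$$\tanh\eta=\sqrt\tau K,\qquad c\equiv\frac1{\cosh\eta}=\frac{2\kappa\sqrt{Q^2+4M^2}}{2S-Q^2-u}. \tag{7}$$

Thus $c$ increases with $u$, and $K$ decreases.

The final lepton defines an azimuth $\phi$ through

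$$\tilde k_2=\kappa_2t+\varrho\,e,\qquad e=X\cos\phi+Y\sin\phi,\qquad n=-X\sin\phi+Y\cos\phi . \tag{8}$$

The vector $n$ is orthogonal to $k_1$, $k_2$ and $q$. At fixed $k_1$ and $q$, the momenta $k_2$ that differ only in $\phi$ will be called a *ring*. A ring is labelled by $k_1k_2$ and $qk_2$, and phase space on it is uniform in $\phi$.

Equations (4)–(8) give $\mathbf d=\varrho\,(c\cos\phi,\ \sin\phi)/(\sqrt\tau k_2^0)$. The vector $\boldsymbol\nu$ of Eq. (2) is the unit normal to $\mathbf d$:

$$\boldsymbol\nu=\frac{(\sin\phi,\,-c\cos\phi)}{h},\qquad h=\sqrt{\sin^2\phi+c^2\cos^2\phi}. \tag{9}$$

A beam polarized longitudinally in the laboratory has the spin vector

$$\xi=\frac{Sk_1-2m^2p}{2mM|\mathbf k_1|}. \tag{10}$$

Using $Xk_1=0$ and $Xp=M\sqrt{1+\tau}\sinh\eta$, we find its components

$$\xi^X=\chi\sinh\eta,\qquad \xi^Y=0,\qquad \chi=\frac{m\sqrt{1+\tau}}{|\mathbf k_1|}. \tag{11}$$

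The $z$ component of $k_1$ in the Breit frame is $(Q^2+u)/2Q>0$. This implies $\cos^2\theta_p>\tau/(1+\tau)$, and so

$$\xi^X=\frac{m\sqrt{1+\tau}\,\sin\theta_p}{\kappa}<\frac{2m}{Q}. \tag{12}$$

### A. Polarized part of cross section

Put $g=\sqrt\tau\,G_M$. The proton current in the Breit frame is $2M(G_E,\ ig\sigma_y,\ -ig\sigma_x,\ 0)$. Let $\ell^\mu$ be the complete lepton-side amplitude, including vacuum polarization. The sum of all model independent graphs is then proportional to the spin matrix

$$\mathcal M=a+\mathbf b\cdot\boldsymbol\sigma,\qquad a=G_E\ell^0,\qquad \mathbf b=ig\,(\ell^y,-\ell^x,0). \tag{13}$$

The leptonic tensor $L^{\mu\nu}=\sum\ell^\mu\ell^{\nu*}$ is summed over $\mathcal U$ and the final lepton spin at fixed $k_2$ and $q$. If pairs are produced, every electron with momentum $k_2$ is counted.

We write $L=L_0+L_1(\xi)$, with $L_1$ linear in $\xi$. The antisymmetric part of $L_1$ is dual to the vector

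$$V=(V^0,V^x,V^y)=2\,\mathrm{Im}\,\big(-L_1^{xy},\ L_1^{y0},\ L_1^{0x}\big). \tag{14}$$

This formula has the same form in the bases $(t,X,Y)$ and $(t,e,n)$.

The recoil density matrix is proportional to

$$\mathcal M\mathcal M^\dagger=|a|^2+|\mathbf b|^2+\boldsymbol\sigma\cdot(a\mathbf b^*+a^*\mathbf b+i\,\mathbf b\times\mathbf b^*).$$

Let $I_0$ be the unpolarized yield. Let $I_j=I_0P_j$ be the part of the polarization-weighted yield that is odd in the beam spin. Then

$$I_0=G_E^2L_0^{00}+g^2(L_0^{xx}+L_0^{yy}),\qquad I_L=g^2V^0,\qquad \mathbf I_\perp=(I_T,I_N)=-G_E\,g\,(V^x,V^y). \tag{15}$$

For a polarized target, $\mathcal M^\dagger\mathcal M$ replaces $\mathcal M\mathcal M^\dagger$. This only reverses the sign of $I_L$, so all results below also hold for beam-target asymmetries.

We denote by $\langle\dots\rangle$ the phase space integral at fixed $Q^2$, weighted with the acceptance $\mathcal A\ge0$. The proton phase space is flat in $Q^2$, $u$ and the azimuth about the beam.

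At the Born level, apart from a factor $\delta(u)$,

$$L_0^{\mu\nu}=4\tilde k_1^\mu\tilde k_1^\nu-Q^2\tilde g^{\mu\nu},\qquad V=4mQ\,\tilde\xi , \tag{16}$$

where $\tilde g^{\mu\nu}=g^{\mu\nu}-q^\mu q^\nu/q^2$. For $m\to0$ this gives $V=2Q^2t$ and $P_T/P_L=-RK_0$. In terms of the photon polarization parameter, $K_0^2=2\varepsilon/[\tau(1+\varepsilon)]$, which is the standard result [1,2].

## III. Radiative effects

### A. Leptonic tensor

The tensor $L$ depends on $k_1$, $k_2$, $q$ and $\xi$, but not on $p$. Consider the reflection that reverses $n$ and leaves its orthogonal complement fixed. It is a product of parity and a proper Lorentz transformation, and is therefore a symmetry of the electromagnetic and strong interactions.

The reflection preserves $k_1$, $k_2$, $q$ and the sum over $\mathcal U$. It also preserves the component $V^n=2\,\mathrm{Im}L_1^{te}$, which carries no index along $n$. The spin is an axial vector, so $\xi^n$ is preserved and the other components of $\xi$ change sign. Since $V^n$ is linear in $\xi$, it follows that

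$$V^n=f\,\xi^n , \tag{17}$$

with $f$ independent of $\xi$. This holds in each order of $\alpha$, with a photon mass as infrared regulator, and for the full sum.

The function $f$ is restricted by positivity. For beam spins $\pm n$, the full tensors $L_\pm=L_0\pm L_1(n)$ are positive semidefinite, and

$$f=\mathrm{Im}L_+^{te}-\mathrm{Im}L_-^{te}.$$

Equation (6) gives $\ell^X=c\,\ell^x-\ell^t\tanh\eta$, and hence

$$\ell^e=c\cos\phi\;\ell^x+\sin\phi\;\ell^y-\tanh\eta\cos\phi\;\ell^t .$$

The last term drops out of $\mathrm{Im}(\ell^t\ell^{e*})$. The squared modulus of the rest is at most $|\ell^x|^2+|\ell^y|^2$. The Cauchy–Schwarz inequality therefore gives

$$|\mathrm{Im}L_\pm^{te}|^2\le L_\pm^{tt}\,(L_\pm^{xx}+L_\pm^{yy}).$$

Applying the same inequality to the sum over the two signs, and using Eq. (15), we obtain

$$|F|\le2\sqrt{I_SI_0},\qquad F\equiv g^2f,\qquad I_S\equiv g^2L_0^{tt}. \tag{18}$$

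The quantity $L_0^{tt}$ measures the coupling of the lepton to scalar photons. At the Born level it equals $4m^2$, whereas the transverse components are of order $Q^2$.

If $L$ is averaged uniformly over a ring, it depends on no direction in the $(X,Y)$ plane other than through $\xi$. Every reflection in that plane is then a symmetry. Equations (17) and (18) hold for the averaged tensor with *any* value of $\phi$ in the definitions of $e$ and $n$. The same is true for $\varrho=0$.

### B. Hadronic variables

Equation (7) implies $RKg^2=G_Eg\tanh\eta$, and Eq. (6) implies $V^x-V^0\tanh\eta=cV^X$. Hence Eq. (15) gives

$$\mathbf I_\perp+RKI_L\,\hat{\mathbf x}=-G_E\,g\,(cV^X,\ V^Y). \tag{19}$$

We project this equation on $\boldsymbol\nu$ and use $V^n=-V^X\sin\phi+V^Y\cos\phi$ together with Eq. (17):

$$D\equiv\boldsymbol\nu\cdot\mathbf I_\perp+RK\nu_xI_L=G_E\,g\,\frac ch\,f\,\xi^n . \tag{20}$$

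For the longitudinal beam, Eq. (11) gives $\xi^n=-\chi\sinh\eta\,\sin\phi$. We arrive at the main result,

$$\boxed{\ \boldsymbol\nu\cdot\mathbf I_\perp=-R\,K\,\nu_x\,(I_L+\chi F),\qquad |F|\le2\sqrt{I_SI_0}\ } \tag{21}$$

It is exact in $\alpha$ and $m$, and holds at each $k_2$ and $p_2$. For yields averaged over a ring we may take $\phi=\pi/2$, and Eq. (21) holds with $\boldsymbol\nu=\hat{\mathbf x}$. The choice $\phi=0$ shows that the ring average of $I_N$ vanishes.

The mass term also has a bound that does not involve $I_S$. Equation (20) shows that $D(\xi)=\xi^nD(n)$. The recoil polarization cannot exceed unity for either of the beam spins $\pm n$, so the vector $(I_T,I_N,I_L)$ for $\xi=n$ has length at most $I_0$. With Eq. (12) this gives

$$|D|\le\frac{2m}{Q}\sqrt{1+R^2K^2}\;I_0 . \tag{22}$$

Thus Eq. (2) becomes exact as $m/Q\to0$, and no power of $\alpha\ln(Q^2/m^2)$ can enhance the remainder.

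The mass term can be removed altogether. Let $\xi'$ be the beam spin transverse to $\mathbf k_1$ in the plane $(\mathbf k_1,\mathbf p_2)$, oriented so that $\xi'^X>0$. The vectors $\xi$, $\xi'$ and $Y$ are an orthonormal basis of the space orthogonal to $k_1$, so $\xi'^X=\sqrt{1-(\xi^X)^2}$.

The spin $\xi'^X\xi-\xi^X\xi'$ has no $X$ or $Y$ component, and by Eq. (20) it gives $D=0$. By linearity, the measurable combinations

$$I_j^*=\sqrt{1-\chi^2\sinh^2\eta}\;I_j(\xi)-\chi\sinh\eta\;I_j(\xi') \tag{23}$$

satisfy Eq. (21) with no $F$ term. This is true for any lepton mass, and in particular for muons.

The symmetry gives no second relation of this kind. With the mass term absent, $V=V^tt+V^ee$. Suppose that $\mathbf s\cdot\mathbf I_\perp+RKs_LI_L=0$ for all $V^t$ and $V^e$. By Eq. (19), the coefficient of $V^t$ requires $s_L=s_x$. The coefficient of $V^e$ then requires $\mathbf s\cdot\mathbf d=0$. This is Eq. (2) up to a factor.

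### C. Kinematical cuts

Let $\mathcal A(k_2,p_2)$ be arbitrary. It may describe the apertures and momentum acceptances of both spectrometers, their efficiencies, and cuts on leptonic or hadronic variables.

We call a ring *uniform* if $\mathcal A$ is constant on it. On uniform rings we set $\boldsymbol\nu=\hat{\mathbf x}$, and on the other rings we use Eq. (9). Define

$$\widehat R=-\frac{\langle\nu_x\;\boldsymbol\nu\cdot\mathbf I_\perp\rangle}{\langle\nu_x^2\,K\,I_L\rangle}. \tag{24}$$

The beam polarization and the analyzing power cancel in this ratio. When the elastic point lies inside a region of constant $\mathcal A$, the weights are independent of $\phi$ near that point. They are then infrared safe, and the elastic peak enters with full weight.

Multiplying Eq. (21) by $\mathcal A\nu_x$ and integrating gives

$$\frac{\widehat R}{R}-1=\chi\,\frac{\langle\nu_x^2KF\rangle}{\langle\nu_x^2KI_L\rangle}.$$

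The Cauchy–Schwarz inequality now yields

$$\left|\frac{\widehat R}{R}-1\right|\le\frac{2\chi\sqrt r}{|\bar P_L|},\qquad r=\frac{\langle\nu_x^2KI_S\rangle}{\langle\nu_x^2KI_0\rangle},\qquad \bar P_L=\frac{\langle\nu_x^2KI_L\rangle}{\langle\nu_x^2KI_0\rangle}. \tag{25}$$

Equation (22) gives a second bound, which needs no information on $I_S$:

$$|\widehat R-R|\le\frac{2m}{Q}\sqrt{1+R^2K_0^2}\;\frac{\langle|\nu_x|I_0\rangle}{|\langle\nu_x^2KI_L\rangle|}. \tag{26}$$

If the yields (23) are used, $\widehat R=R$ exactly.

When all rings are uniform, Eq. (24) reduces to

$$\widetilde R=-\frac{\langle I_T\rangle}{\langle K I_L\rangle}, \tag{27}$$

and $P_N$ is not needed. This is automatically the case if the electron is not detected. In a coincidence experiment it can be arranged by keeping only the rings that are accepted in full.

Equation (27) differs from the Born formula in one respect: $K$ is computed for each event from the measured proton angle, as in Eq. (5).

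Reference [3] defines the correction $\Delta$ by $\langle I_T\rangle/\langle I_L\rangle=-(1+\Delta)RK_0$. Dropping the mass term, we can write Eq. (21) as

$$I_T=-RKI_L+\frac{d_x}{d_y}I_N .$$

The last term is regular, because $I_N\propto\sin\phi$. Integration gives, to all orders and for any $\mathcal A(k_2,p_2)$,

$$1+\Delta=\frac{\langle KI_L\rangle}{K_0\langle I_L\rangle}\left[1-\frac{\langle(d_x/d_y)\,I_N\rangle}{\langle I_T\rangle}\right]^{-1}. \tag{28}$$

Every quantity on the right is observable. By Eq. (15), $\Delta$ does not depend on the form factors.

For uniform rings the bracket equals one, because $(d_x/d_y)I_N\propto\cos\phi$. Suppose also that $u\le u_m$ and that the $u$ distribution of $I_L$ does not change sign. Since $K$ decreases with $u$,

$$\frac{K(u_m)}{K_0}-1\le\Delta\le0 . \tag{29}$$

This is the sign found numerically in Refs. [3,4].

### D. Cuts on the radiated photon

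A calorimeter or a photon veto makes the selection depend on $\mathcal U$, and the argument of Sec. III A then fails at higher orders. In first order, however, the photon momentum is fixed by $k_2$ and $p_2$, so every selection is a function $\mathcal A(k_2,p_2)$. We now find how large the error of the simple formula (27) can be in that order.

Let $m\to0$ and $0\le\mathcal A\le1$. Let $u\le u_m$, and let elastic events be fully accepted at all proton azimuths that are kept. Equation (19) gives

$$\frac{\widetilde R}{R}-1=\frac{\langle c\,V^e\cos\phi\rangle}{\langle V^0\tanh\eta\rangle}.$$

Virtual corrections have elastic kinematics and do not contribute to the numerator. The denominator can be replaced by its Born value $2Q^2\sinh\eta_0$. With $V^e$ from the Appendix and $x=Q^2/(Q^2+u)$, we find

$$\frac{\widetilde R}{R}-1=\frac{\alpha}{\pi\sinh\eta_0}\int_0^{u_m}\frac{c\,du}{Q\sqrt u}\int_0^1d\zeta\,(x+\zeta-1)\sqrt{\frac{\zeta}{1-\zeta}}\int_0^{2\pi}\frac{d\phi}{2\pi}\,\mathcal A\cos\phi , \tag{30}$$

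where $\mathcal A$ is averaged over the proton azimuth. This expression has no infrared divergence and no mass logarithm.

The $\phi$ integral is at most $1/\pi$ in modulus. Next,

$$|x+\zeta-1|\le x\zeta+(1-x)(1-\zeta),$$

so the $\zeta$ integral of the modulus is at most $\pi(1+2x)/8\le3\pi/8$. Finally, $c\le c(u_m)$. For every selection, therefore,

$$\left|\frac{\widetilde R}{R}-1\right|\le\frac{3\alpha}{4\pi}\,\frac{c(u_m)}{\sinh\eta_0}\,\frac{\sqrt{u_m}}{Q}+O(\alpha^2). \tag{31}$$

The coefficient cannot be reduced. It is approached as $u_m/Q^2\to0$ by accepting the radiative events with $\cos\phi>0$.

## IV. Numerical estimates

The bound (25) holds to all orders, but to evaluate it we need the size of $r$. Under the conditions on $\mathcal A$ stated in Sec. III D, the Appendix gives, in lowest nonvanishing order,

$$r\le\frac{2m^2}{Q^2}+\frac{\alpha}{2\pi}\ln\Big(1+\frac{u_m}{Q^2}\Big). \tag{32}$$

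Higher orders in $r$ affect only this estimate of the remainder.

Table I results from direct substitution in Eqs. (31) and (32), for three settings of Ref. [3]. We take the least favourable case of no inelasticity cut, for which $c(u_m)=1$ and $Q^2+u_m=2SQ/(Q+\sqrt{Q^2+4M^2})$.

**Table I.** The conventional correction and the bounds on what remains.

| $E$, GeV | $Q^2$, GeV$^2$ | $\Delta$ from Ref. [3] | First order bound (31) | $2\chi\sqrt r$ in Eq. (25) |
|---|---|---|---|---|
| 0.934 | 0.49 | $-1.01\times10^{-2}$ | $8.5\times10^{-4}$ | $3.2\times10^{-5}$ |
| 4.090 | 3.5 | $-0.95\times10^{-2}$ | $7.3\times10^{-4}$ | $9.3\times10^{-6}$ |
| 6.045 | 5.6 | $-0.97\times10^{-2}$ | $7.1\times10^{-4}$ | $7.1\times10^{-6}$ |

For $|\bar P_L|\gtrsim0.4$, the remainder of Eq. (24) is below $10^{-4}$ at all three settings. The simple formula (27) has a first order error below $10^{-3}$ for any selection. In the second setting, a cut $u_m=0.1\,Q^2$ lowers that bound to about $1.2\times10^{-4}$.

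## V. Discussion and Conclusion

The correction to $P_T/P_L$ has two sources. Radiation changes the proton angle at fixed $Q^2$, and hence $K$. It also shifts the transverse polarization, but up to the mass term only along the observed direction $\mathbf d$. The first effect is removed by using the measured $K$. The second is removed by projecting on $\boldsymbol\nu$ or by averaging over a ring.

Equations (21), (24) and (28) thus extend the first order result of Ref. [3] for this ratio to all orders. They include multiple hard photons, pair production and hadronic vacuum polarization. Equation (23) removes the ultrarelativistic approximation as well.

For $m\to0$ the vector $\mathbf K(k)$ depends only on the direction of $k$. Relation (2) therefore contains neither the beam energy nor the energy of the scattered electron. It is unaffected by a spread in beam energy, or by energy loss of the leptons without deflection.

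The results have the following limits.

- The recoil momentum must be measured. Experiments that detect only the electron still need a calculation such as that of Ref. [3].
- The cross section and the separate values of $P_L$ and $P_T$ are not free of RC.
- Selections that depend on unobserved particles are controlled only to first order, by Eq. (31).
- Detector resolution, two-photon exchange and radiation by the proton [8] are not included.

Of the QED corrections to $G_E/G_M$ obtained from Eq. (24), only the model dependent ones remain to be calculated.

## Appendix

Let $k$ be the photon momentum, so that $u=2k_2k$, and put $w=2k_1k$. The one-photon tensor is known; see Ref. [16] for the unpolarized part and Eq. (23) of Ref. [5] for the polarized part. For $m\to0$, in the normalization of Eq. (16),

$$L_0^{\mu\nu}=\frac{32\pi\alpha}{uw}\sum_{i=1,2}\Big[Q^2\tilde k_i^\mu\tilde k_i^\nu-(k_iq)^2\tilde g^{\mu\nu}\Big], \tag{A.1}$$

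$$V=\frac{32\pi\alpha\,Q}{uw}\Big[(Q^2+u)\,\tilde k_1+(Q^2-w)\,\tilde k_2\Big]. \tag{A.2}$$

In the soft limit both expressions reduce to their Born values times the eikonal factor $16\pi\alpha Q^2/uw$. Equation (A.2) has $V^n=0$, as Eq. (17) requires.

We have omitted terms proportional to $m^2/u^2$ and $m^2/w^2$. In the components $V^e$ and $L_0^{tt}$ they carry extra powers of $\varrho$ or $m$, so their integrals vanish as $m\to0$.

Put $\zeta=2k_1k_2/(Q^2+u)$, which runs from 0 to 1. Then

$$w=(Q^2+u)(1-\zeta),\qquad \varrho^2=u\,\zeta(1-\zeta).$$

The Born phase space is $2\pi\delta(u)$, and the two-particle phase space is $d\zeta\,d\phi/16\pi^2$. When the Born term is normalized to $\delta(u)\,du$, the radiative term therefore has the measure

$$\frac{du\,d\zeta}{16\pi^2}\,\frac{d\phi}{2\pi}. \tag{A.3}$$

For massless momenta $\tilde k_i^2=(k_iq)^2/Q^2$. In the $tt$ component of Eq. (A.1) the term $i=1$ then vanishes, and the term $i=2$ gives $Q^2\varrho^2$. Only $\tilde k_2$ contributes to $V^e$. Hence

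$$L_0^{tt}=32\pi\alpha\,x\zeta,\qquad V^e=32\pi\alpha\,\frac{Q}{\sqrt u}\,(x+\zeta-1)\sqrt{\frac{\zeta}{1-\zeta}}. \tag{A.4}$$

The second expression, integrated with the measure (A.3) and divided by $2Q^2\sinh\eta_0$, gives Eq. (30).

The first expression integrates over $u\le u_m$ to $(\alpha/\pi)\,Q^2\ln(1+u_m/Q^2)$. To this we add the Born value $4m^2$. In the numerator of $r$ we use $\mathcal A\nu_x^2K\le K_0$. In the denominator we use the Born value, which by Eqs. (15) and (16) is at least $2g^2Q^2K_0$. This gives Eq. (32).
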